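\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Fr}{\mathcal F}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\smallskip\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\medskip}

\begin{document}

\noindent Th\'eorie des nombres / {\sl Number Theory}
\bigskip

\begin{center}
{\Large\bf Rational points on varieties of tight frames}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\sl Abstract --} A unit norm tight frame is a system of $N$ unit
vectors in $\R^d$ whose frame operator is scalar. For all but finitely many pairs $(d,N)$
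with $5\le d\le N-5$, we prove that every such frame is a limit of unit norm tight frames
with rational coordinates. In particular, full spark equal norm tight frames with integer
coordinates exist in this range. For $d=4$ and $N$ odd there is no rational unit norm tight
frame. The proof fibres the variety of frames into intersections of quadrics, whose points
are counted by the circle method and decoupling.\par}
\medskip

\centerline{\bf Points rationnels sur les vari\'et\'es de rep\`eres ajust\'es}
\smallskip

{\footnotesize\noindent{\sl R\'esum\'e --} Un rep\`ere ajust\'e norm\'e est un syst\`eme de $N$
vecteurs unitaires de $\R^d$ dont l'op\'erateur de rep\`ere est scalaire. Pour tous les couples
$(d,N)$ tels que $5\le d\le N-5$, sauf peut-\^etre un nombre fini, nous montrons que les
rep\`eres \`a coordonn\'ees rationnelles sont denses parmi les rep\`eres ajust\'es norm\'es. Pour
$d=4$ et $N$ impair, il n'en existe aucun. La preuve repose sur une fibration en
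intersections de quadriques, la m\'ethode du cercle et le d\'ecouplage.\par}
\medskip

{\sl Version fran\c caise abr\'eg\'ee} -- Notons $\Fr_{d,N}$ la vari\'et\'e des matrices $F$ de
taille $d\times N$, \`a colonnes unitaires, telles que $FF^T=\frac Nd I_d$, et posons
$d_*=\min(d,N-d)$.
\smallskip

{\sc Th\'eor\`eme.} {\it Si $d_*\ge18$ et $N\ge200$, ou si $5\le d_*\le17$ et
$N\ge85d_*(d_*+1)$, alors $\Fr_{d,N}(\Q)$ est dense dans $\Fr_{d,N}(\R)$.}
\smallskip

En fixant une partie des lignes de $F$, on obtient pour les autres un syst\`eme de formes
quadratiques. Ce syst\`eme v\'erifie g\'en\'eriquement une condition de stabilit\'e, que l'on teste
sur un rep\`ere harmonique. On construit des solutions $p$-adiques \`a l'aide de vecteurs
isotropes, puis on applique les deux r\'esultats suivants.
\smallskip

{\sc Proposition 1.} {\it Pour $p\ge p_0(n,R)$, tout syst\`eme stable de $R$ formes
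quadratiques en $n$ variables sur $\Q_p$ a un z\'ero r\'egulier.}
\smallskip

{\sc Proposition 2.} {\it Si un syst\`eme stable sur $\Q$ a un z\'ero r\'egulier sur chaque
$\Q_p$, tout z\'ero r\'eel r\'egulier est limite de z\'eros rationnels.}

\noindent\hbox to 5cm{\hrulefill}
\bigskip

1. {\sc Notations}. -- Let $\Fr_{d,N}$ be the affine variety of $d\times N$ matrices $F$ with
columns of norm one and
$$FF^T=\tfrac Nd\,I_d\ .$$
Its real points are the {\it unit norm tight frames} of $N$ vectors in $\R^d$. Equivalently,
the rows of $F$ are orthogonal, of square norm $N/d$, and the orthogonal projection onto their
span has constant diagonal $d/N$. A frame has {\it full spark} if any $d$ of its columns are
independent [1]. We put $d_*:=\min(d,N-d)$.

The local structure of $\Fr_{d,N}(\R)$ was studied in [8]. By [3, Theorem 1.4], this real
algebraic set is irreducible for $N\ge d+2>4$. Much less is known about its rational points,
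which are the frames that can be stored exactly in rational arithmetic. Equal norm tight
frames with integer coordinates were constructed in [4] for special families of pairs
$(d,N)$, and the lattices generated by rational frames were studied in [9]. A given frame is
easily approximated by rational matrices satisfying one of the two defining conditions. As
far as we know, it was open whether both can be kept. We show here that they can, for all but
finitely many pairs with $d_*\ge5$.

We write $e(t)=\exp(2\pi it)$, and $x\circ y$ for the coordinatewise product of two vectors.
A {\it system} of $R$ quadratic forms in $n$ variables is a linear map $\lambda\mapsto
Q_\lambda$ from a space $\Lambda$ of dimension $R\ge1$ to the quadratic forms on a space $E$
of dimension $n$. We put $B_\lambda(x,y):=Q_\lambda(x+y)-Q_\lambda(x)-Q_\lambda(y)$. A common
zero $x$ is {\it regular} if $B_\lambda(x,\cdot)\ne0$ for all $\lambda\neq0$.

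A {\it weighting} consists of bases $(e_i)$ of $E$ and $(\lambda_j)$ of $\Lambda$, and of real
numbers $w_i\ge0$, $\rho_j\ge0$, such that
$$B_{\lambda_j}(e_i,e_l)=0\quad\hbox{whenever}\quad w_i+w_l<\rho_j\ .$$
We call a system over a field of characteristic zero {\it stable} if every weighting over the
algebraic closure satisfies
$$\sum_i w_i\ \ge\ \frac94\sum_j\rho_j\ .$$
For a stable system, $\lambda\mapsto Q_\lambda$ is injective.

The vanishing condition depends on the bases only through the two filtrations
$\langle e_i\mid w_i\le a\rangle$ and $\langle\lambda_j\mid\rho_j\ge b\rangle$. There are
finitely many vanishing patterns, and flag varieties are complete. Hence stability is a
Zariski open condition, defined over $\Q$ and invariant under field extensions. This notion,
and the following criterion, are variants of the $G$-stable rank and its spectral bound [7].
\smallskip

{\sc Lemma.} {\it Consider a real system, and a subspace $E_0\subset E$ with a Euclidean
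metric. Suppose that the restrictions $Q_\lambda|_{E_0}$, viewed as self-adjoint operators,
form a space of dimension $R$ with a Hilbert--Schmidt orthonormal basis $A_1,\dots,A_R$ such
that $\sum A_j^2\le\frac29\,\id$. Then the system is stable.}

\pf Intersecting the filtration of a complex weighting with $E_0\otimes\C$ gives a weighting
of the restricted system, whose $w_i$ are some of the original ones. So we may assume
$E=E_0$. By the Gram--Schmidt process we may also assume that both bases of the weighting are
orthonormal for the Hermitian metrics. Let $A_j'$ be the operator of $\lambda_j$ and put
$b_{jil}=|e_l^TA'_je_i|^2$. Then $b_{jil}=b_{jli}$ and $\sum_{i,l}b_{jil}=1$. Since $(A'_j)$
and $(A_j)$ differ by a unitary matrix, $\sum_{j,l}b_{jil}=\sum_j\|A_je_i\|^2\le\frac29$.
Therefore
$\sum\rho_j=\sum\rho_jb_{jil}\le\sum(w_i+w_l)b_{jil}\le\frac49\sum w_i$. \qed

2. {\sc The case of tight frames}. -- Our main result is the following.
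\smallskip

{\sc Theorem.} {\it Suppose that one of the following conditions holds:\\
i) $d_*\ge18$ and $N\ge200$,\\
ii) $5\le d_*\le17$ and $N\ge85\,d_*(d_*+1)$.\\
Then $\Fr_{d,N}(\Q)$ is dense in $\Fr_{d,N}(\R)$ for the Euclidean topology.}

\pf We use two facts on stable systems, Propositions 1 and 2, which are proved independently
in Sections 3 and 4.

For $d\le N/2$ we prove a little more. Let $\alpha_1,\dots,\alpha_d$ be positive rationals,
and let $X$ be the variety of $d$-tuples of vectors $f_1,\dots,f_d$ in $N$-space such that
$$f_j\cdot f_l=\alpha_j\delta_{jl}\ ,\qquad
\sum_{j=1}^d\frac{f_j(k)^2}{\alpha_j}=\frac dN\quad(1\le k\le N)\ .$$
We show that $X(\Q)$ is dense in $X(\R)$. For $\alpha_j=N/d$ one has $X=\Fr_{d,N}$.

This also settles the case $d>N/2$. A positive definite rational form of rank at least 4
represents every positive rational. So $\Q^N$ has an orthogonal basis with $d$ vectors of
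square norm $N/d$; let $\alpha_1,\dots,\alpha_{d_*}$ be the other square norms. Let $V$ be the
row space of a given real frame. The projection onto $V^\perp$ has constant diagonal $d_*/N$.
The statement for $d_*$ thus gives a rational subspace $V'$ near $V$ whose projection has
constant diagonal $d/N$. By Witt's theorem, $V'$ has a rational orthogonal basis with square
norms $N/d$. Since $O_d(\Q)$ is dense in $O_d(\R)$, this basis can be taken near the rows of
the given frame.

From now on $d\le N/2$. Put
$$m:=\min\big(d,\,2\lceil N/16\rceil\big)\ ,\qquad N':=N-d+m\ .$$
Let $S$ be the variety of tuples $u=(f_{m+1},\dots,f_d)$ with
$f_j\cdot f_l=\alpha_j\delta_{jl}$; it is a point if $m=d$. For $u\in S$ let $W_u$ be the
orthogonal complement of these vectors, of dimension $N'$. Put
$c_k(u):=d/N-\sum_{j>m}f_j(k)^2/\alpha_j$, so that $\sum_kc_k(u)=m$. Let $Q^u$ be the following
system of forms in $f_1,\dots,f_m\in W_u$ and one more variable $z$:
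$$\sum_{j\le m}\frac{f_j(k)^2}{\alpha_j}-c_k(u)z^2\quad(k\le N),\qquad
f_j\cdot f_l\quad(j<l\le m),\qquad
\frac{f_j\cdot f_j}{\alpha_j}-\frac{f_m\cdot f_m}{\alpha_m}\quad(j<m).$$
Its zeros with $z=1$ form the fibre of $X\to S$ over $u$. Such a zero is regular if and only if
the map
$$D:(f_1,\dots,f_m)\longmapsto\sum_{j\le m}f_j\circ f_j/\alpha_j$$
is a submersion there. Here $D$ is defined on the tuples in $W_u$ with
$f_j\cdot f_l=\alpha_j\delta_{jl}$, and takes values in the affine hyperplane of vectors with
sum $m$. We denote by $H$ the hyperplane of vectors with sum 0.

Let $X^\sharp\subset X$ be the Zariski open set where $Q^u$ is stable and
$(f_1,\dots,f_m,1)$ is a regular zero. It suffices to show:
\smallskip

\noindent A. $X^\sharp(\R)$ is non-empty and dense in $X(\R)$.\\
B. $X^\sharp(\Q_p)\ne\emptyset$ for every prime $p$.
\smallskip

Indeed, one then concludes by the fibration method, as in [5]. Take
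$x_\infty\in X^\sharp(\R)$, and $x_p\in X^\sharp(\Q_p)$ for the primes $p<p_0$ of
Proposition 1. The bound $p_0$ does not depend on $u$. The variety $S$ has a rational point,
and by Witt's theorem $SO_N(K)$ is transitive on $S(K)$ for every field $K\supset\Q$. The
Cayley parametrization gives weak approximation for $SO_N$, hence for $S$. Choose
$u\in S(\Q)$ close to the images of $x_\infty$ and of these $x_p$.

Then $Q^u$ is stable. By the implicit function theorem it has a regular real zero near
$x_\infty$, and regular zeros over $\Q_p$ for $p<p_0$. By Proposition 1 it has regular zeros
over the other fields $\Q_p$. By Proposition 2 it has a rational zero near the real one.
Dividing by $z$ gives a point of $X(\Q)$ near $x_\infty$.
\smallskip

To prove A, we first check that every non-empty Zariski open subset of $X(\R)$ is dense. Let
$\Pi$ be the projection onto the span of the $f_j$, and join two indices $k\neq k'$ when
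$\Pi_{kk'}\ne0$. If this graph is connected, no non-scalar diagonal matrix commutes with
$\Pi$. The map $\Pi\mapsto\diag\Pi$ then has rank $N-1$ on the Grassmannian, so these points of
$X(\R)$ form a manifold of pure dimension.

This manifold is dense in $X(\R)$. For if $k$, $k'$ lie in different components, the
corresponding $2\times2$ block of $\Pi$ is scalar, so a small rotation of these two
coordinates preserves $\diag\Pi$. It joins the two components, since neither is a single
vertex, as $0<d/N<1$. Now $X(\R)\simeq\Fr_{d,N}(\R)$ is irreducible by [3]. Its proper
algebraic subsets have smaller dimension, and are therefore nowhere dense.

It remains to find one point of $X^\sharp(\R)$. Put $\zeta_s:=(e(sk/N))_{1\le k\le N}$, and let
$s$ run through $\frac{d-1}2+\Z$. Let $V$ and $V_0$ be the real subspaces whose
complexifications are spanned by the $\zeta_s$ with $|s|\le\frac{d-1}2$ and
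$|s|\le\frac{d-m-1}2$ respectively. They have dimensions $d$ and $d-m$, because $m$ is even
unless $m=d$. Their projections have constant diagonal. Choose orthogonal bases
$f_{m+1},\dots,f_d$ of $V_0$ and $f_1,\dots,f_m$ of $V_1:=V\cap V_0^\perp$, with square norms
$\alpha_j$. This is a point of $X(\R)$.

Varying $f_1,\dots,f_m$ in the directions of $V^\perp$ shows that the image of the
differential of $D$ contains $V_1\circ V^\perp$. The frequencies $\pm\frac{d-1}2$ occur in
$V_1$, and the frequencies $\frac{d-1}2+t$, $1\le t\le N-d$, occur in $V^\perp$. The products
give all $\zeta_t$ with $1\le t\le N-d$ or $d\le t\le N-1$. These span $H\otimes\C$, so our
zero is regular.

For stability we apply the Lemma to $E_0=\{z=0\}$, identified with $\R^m\otimes W_u$ through
the vectors $f_j/\sqrt{\alpha_j}$. Let $\pi$ be the projection onto $W_u$, which has constant
diagonal $N'/N$. Let $\ell_k$ be its columns, and put $E_k:=\ell_k\ell_k^T$. The restricted
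system is the orthogonal sum of two families: the operators $\id\otimes A$ with
$A\in\langle E_1,\dots,E_N\rangle$, and the operators $A\otimes\id$ with $A$ symmetric and
trace free. For $T=\diag(t_k)$ and $\pi'=1-\pi$ one has
$$\Big\|\sum t_kE_k\Big\|^2=\|\pi T\pi\|^2=\tr T^2-2\tr(T^2\pi')+\|\pi'T\pi'\|^2
\ge\Big(\frac{2N'}N-1\Big)\sum t_k^2\ .$$
Thus the $E_k$ are independent. By the singular value decomposition, their span has an
orthonormal basis $(A_k)$ with
$\sum\mu_kA_k^2=\sum E_k^2=\frac{N'}N\,\id$, where $\mu_k\ge2N'/N-1$. The sum of squares for the
second family is scalar by $O_m$-invariance, and is determined by its trace. So the sum in the
Lemma is at most $\kappa\,\id$, with
$$\kappa=\frac1m\cdot\frac{N'}{2N'-N}+\frac{m+1}{2N'}\ .$$
If $m=d$, then $N'=N$ and $5\le m\le N/8+2$. By convexity in $m$, and since $N\ge200$, we get
$\kappa\le0.215$. If $m<d$, then $26\le m\le N/8+2$ and $N'\ge5N/8$, so
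$\kappa\le\frac5{52}+\frac1{10}+\frac{12}{5N}<0.21$. In both cases $\kappa<\frac29$, which
proves A.
\smallskip

To prove B, recall that a non-degenerate form of rank $r$ over $\Q_p$ has Witt index at least
$(r-4)/2$.

{\it Case i).} Here $m\ge18$. Put $l:=\lceil N/10\rceil$ and $r:=2l+2$. We first construct
vectors $a_1,\dots,a_7,b_1,\dots,b_r\in\C^N$ which span a totally isotropic subspace and satisfy
\begin{equation}\label{span}
\langle a_\mu\circ b_\nu\rangle_{\mu,\nu}=H\otimes\C\ .
\end{equation}
Put $h:=\lceil N/2\rceil-1$. Let $I$ consist of $h$ and the integers $1+jl\le h$, $j\ge0$, so
that $|I|\le6$. Let $J$ be the set of integers in $[1,l]\cup[h-l+1,h]$. Then $I+J$ contains
$2,\dots,N-2$. Choose an integer $y\in[2,h-1]$ outside $I\cup J$, add $-y$ to $I$, and add
$y\pm1$ to $J$. Now $I+J$ contains every non-zero class modulo $N$, and no two elements of
$I\cup J$, equal or not, have sum $0$ modulo $N$. The $\zeta_s$ with $s\in I$, respectively
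$s\in J$, repeated if necessary, are the required vectors.

Since $7+r<N/2$, they lie in a totally isotropic subspace of dimension $7+r$. A small
perturbation inside this subspace makes them linearly independent and preserves (\ref{span}).
Moreover, over an algebraically closed field, $SO_N$ is transitive on the independent
$(7+r)$-tuples spanning a totally isotropic subspace.

Now take any $f_1,\dots,f_d\in\Q_p^N$ with $f_j\cdot f_{j'}=\alpha_j\delta_{jj'}$. Since
$(m-4)/2\ge7$ and $(N-d-4)/2\ge r$, there are independent vectors
$a_\mu\in\langle f_1,\dots,f_m\rangle$ and $b_\nu\in\langle f_1,\dots,f_d\rangle^\perp$ spanning
a totally isotropic subspace. The group $SO_N(\Q_p)$ is Zariski dense in $SO_N$. After moving
all these vectors by one of its elements, we may assume that the $a_\mu\circ b_\nu$ span $H$
over $\Q_p$ and, by A, that $Q^u$ is stable.

The matrix $Z=\sum t_{\mu\nu}(b_\nu a_\mu^T-a_\mu b_\nu^T)$ is skew and has square zero, so
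$1+Z$ is orthogonal. It fixes $f_{m+1},\dots,f_d$. It changes the projection onto
$\langle f_1,\dots,f_m\rangle$ by $\sum t_{\mu\nu}(b_\nu a_\mu^T+a_\mu b_\nu^T)$, hence changes
$D$ by $2\sum t_{\mu\nu}\,a_\mu\circ b_\nu$. This is a linear surjection onto $H$. So $D$ takes
the value $(c_k(u))$ at a point where it is a submersion, and this point lies in
$X^\sharp(\Q_p)$.

{\it Case ii).} Here $m=d$, and the system is stable by A. We work with the columns
$v_k=(f_j(k))_j\in\Q_p^d$. Put $q(v):=\sum v(j)^2/\alpha_j$, and let $\mathcal T$ be the space
of symmetric matrices $M$ with $\sum M_{jj}/\alpha_j=0$. We need a zero of the map
$$\{q=d/N\}^N\longrightarrow\mathcal T\ ,\qquad(v_k)\longmapsto\sum v_kv_k^T-\diag(\alpha_j)\ ,$$
at which it is a submersion.

Since $d\ge5$, the $\Q_p$-points of the quadric $q=0$ are Zariski dense in it. So $\mathcal T$
has a basis of matrices $aa^T$ with $q(a)=0$. For each such $a$, choose an isotropic $a'$ with
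$q(a+a')=2$, and a vector $y$ orthogonal to $a$, $a'$ for $q$, with $q(y)\neq0$. The curve
$$v(t)=a'+ty+\tfrac12\big(d/N-t^2q(y)\big)a$$
lies on $\{q=d/N\}$. The matrix $v(t)v(t)^T$ is a polynomial of degree 4 in $t$, whose leading
coefficient is a non-zero multiple of $aa^T$.

Again by Zariski density, there is $\beta\in\Q_p^5$ with $\sum\beta_\mu^2=0$ and
$\sum\beta_\mu^4\ne0$. For $\eta\in\Q_p^{17}$, the first three power sums of the 170 numbers
$t=\pm\beta_\mu\eta_\nu$ vanish. Hence
$$\sum_tv(t)v(t)^T=170\,v(0)v(0)^T+C\Big(\sum\eta_\nu^4\Big)aa^T\ ,\qquad C\ne0\ .$$
A diagonal quartic form in 17 variables has a non-trivial zero over every $\Q_p$ [6]. The form
$\sum\eta_\nu^4$ is a submersion away from the origin. So it takes all small values at non-zero
points, and by homogeneity all values.

Use 170 columns in this way for each element of the basis, which is possible since
$170\dim\mathcal T\le N$. Choose the remaining columns arbitrarily on $\{q=d/N\}$. The
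coordinates of our map in the basis $(aa^T)$ can then be prescribed independently and
submersively. This proves B. \qed

{\sc Corollary.} {\it For $(d,N)$ as in the Theorem, there is a full spark tight frame of $N$
vectors of equal norm in $\Z^d$.}

\pf A frame whose row space is spanned by the $\zeta_s$ with $s\in\frac{d-1}2+\Z$,
$|s|\le\frac{d-1}2$, has full spark, by Vandermonde's determinant. So has a rational frame
close to it, and it remains to clear denominators. \qed

{\sc Remark:} The bound 5 cannot be lowered, since $\Fr_{4,N}(\Q)=\emptyset$ for all odd $N$.
Indeed, reduction modulo 8 shows that a unit vector of $\Q_2^4$ has all its coordinates in
$\Z_2$, or all in $\frac12+\Z_2$. Suppose that $k$ columns are of the second kind. The norm of
a row gives $k\equiv N$ modulo 4, whereas the orthogonality of two rows forces $k$ to be even.
We do not decide the other cases with $d_*\le4$, nor the finitely many pairs with $d_*\ge5$
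left out of the Theorem.
\medskip

3. {\sc Local zeros of stable systems}. -- We follow the method of minimization and counting
modulo $p$ used in [11], with a minimization adapted to stable systems.
\smallskip

{\sc Proposition 1.} {\it There is a constant $p_0=p_0(n,R)$ such that, for $p\ge p_0$, every
stable system of $R$ quadratic forms in $n$ variables over $\Q_p$ has a regular zero.}

\pf Let $p$ be odd and $L_0:=\Z_p^n$. For a lattice $L\subset L_0$ consider the lattice
$\Lambda(L):=\{\lambda\mid Q_\lambda(L)\subset\Z_p\}$, and put
$$\ell(L):={\rm length}(L_0/L)\ ,\qquad
\Phi(L):=\ell(L)-2\,{\rm length}\big(\Lambda(L)/\Lambda(L_0)\big)\ .$$
We claim that $\Phi\to\infty$ as $\ell\to\infty$. Suppose that $\Phi$ is bounded above along a
sequence with $\ell\to\infty$. For each term choose bases $(e_i)$ of $L_0$ and $(\lambda_j)$ of
$\Lambda(L_0)$ such that $(p^{a_i}e_i)$ and $(p^{-b_j}\lambda_j)$ are bases of $L$ and
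$\Lambda(L)$. Then $0\le a_i\le\ell$, $0\le b_j\le2\ell$, and
$$B_{\lambda_j}(e_i,e_l)\in p^{b_j-a_i-a_l}\Z_p\ .$$
Along a subsequence the bases converge to bases, and $a_i/\ell\to w_i$, $b_j/\ell\to\rho_j$.
The limit is a weighting with $\sum w_i=1$. By stability,
$\Phi/\ell\to1-2\sum\rho_j\ge\frac19$, a contradiction.

So $\Phi$ attains its minimum at finitely many lattices. Let $L$ be one of them which is
minimal for inclusion. Consider the reduced system on $L/pL$, parametrized by
$\Lambda(L)/p\Lambda(L)$. If a non-zero space $\Lambda'$ of parameters vanishes on a subspace
$U$, then
\begin{equation}\label{min}
\codim U>2\dim\Lambda'\ .
\end{equation}
Indeed, $U\ne L/pL$ by the definition of $\Lambda(L)$, and the preimage $L'$ of $U$ satisfies
$\Phi(L)<\Phi(L')\le\Phi(L)+\codim U-2\dim\Lambda'$.

We now count over $\F_p$, with implied constants depending only on $n$ and $R$. Fix a subspace
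$U$ of codimension $u$. The condition ${\rm rank}(Q_\lambda|_U)\le k$ is given by minors. At a
point $\lambda\ne0$ of rank exactly $k$, the kernel of their Jacobian consists of the $\mu$
such that $Q_\mu$ vanishes on the radical of $Q_\lambda|_U$. This kernel contains $\lambda$, so
by (\ref{min}) its dimension is at most $(u+k-1)/2$.

A bounded number of equations of bounded degree have $O(p^r)$ solutions at which the Jacobian
has a kernel of dimension $r$. To see this, choose a non-zero minor of size $R-r$, fix the
other $r$ coordinates, and apply B\'ezout's theorem. Hence
\begin{equation}\label{ranks}
\#\{\lambda\ne0\mid{\rm rank}(Q_\lambda|_U)=k\}\ll p^{(u+k-1)/2}\ .
\end{equation}
The normalized Gauss sum of a form of rank $k$ has modulus $p^{-k/2}$. So the number of zeros
of the system in $U$ is
\begin{equation}\label{zeros}
p^{n-u-R}\big(1+O(p^{(u-1)/2})\big)\ .
\end{equation}
In particular there are $p^{n-R}(1+O(p^{-1/2}))$ zeros in all. A non-regular zero lies in the
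radical of some $Q_\lambda$, $\lambda\neq0$, of rank $u\ge1$. By (\ref{ranks}) there are
$O(p^{(u-1)/2})$ such $\lambda$, and by (\ref{zeros}) each radical contains
$O(p^{n-R-(u+1)/2})$ zeros. Thus only $O(p^{n-R-1})$ zeros are non-regular. For large $p$ there
is a regular zero modulo $p$, and Hensel's lemma lifts it. \qed

4. {\sc Rational zeros of stable systems}. -- The theorems of Birch [2] and Rydin Myerson [12]
require all forms of the system to have large rank compared with $R$. They do not apply to
$Q^u$, which has more than $N$ forms, some of them of rank at most $m+1$. We use instead the
decoupling theorem of Guo, Oh, Zhang and Zorin-Kranich [10, Theorem 1.1 and Corollary 2.1]. It
states that, for a system with integer coefficients, $\sigma\ge0$ and $\varepsilon>0$,
\begin{equation}\label{dec}
\int_{[0,1]^{R+n}}\Big|\sum_{x\in\Z^n\cap[0,P]^n}e\big(Q_\alpha(x)+\beta\cdot x\big)
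\Big|^{2+\sigma}d\alpha\,d\beta\ \ll\ P^{\,n+\Gamma+\varepsilon}\ ,
\end{equation}
where
$$\Gamma=\max\Big\{\frac\sigma2(\dim U_1+\dim U_2)-2\codim\Lambda'\Big\}\ .$$
The maximum is over the real subspaces $U_1\subset U_2\subset\R^n$ and $\Lambda'\subset\R^R$ with
$B_\lambda(U_1,U_2)=0$ for all $\lambda\in\Lambda'$. (In the terminology of [10], these forms,
restricted to $U_2$, depend on at most $\dim U_2-\dim U_1$ variables.)
\smallskip

{\sc Proposition 2.} {\it Suppose that a stable system over $\Q$ has a regular zero over every
$\Q_p$. Then each of its regular real zeros is a limit of rational zeros.}

\pf We may assume that the coefficients are integers, and we write
$B_\alpha(x,h)=x\cdot M_\alpha h$. We use the maximum norm $|\cdot|$, and $\|\cdot\|$ now denotes
the distance to the nearest integer point.

Let $\omega\ge0$ be a smooth function, positive at the given real zero. We take it supported in
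a small neighbourhood on which $Q:\R^n\to\R^R$ is a submersion. Put
$$S(\alpha,\beta):=\sum_{x\in\Z^n}\omega(x/P)\,e\big(Q_\alpha(x)+\beta\cdot x\big)\ .$$
It suffices to prove that the weighted count of integer zeros
$\int_{[0,1]^R}S(\alpha,0)\,d\alpha$ does not vanish for large $P$. Implied constants may depend
on the system, on $\omega$ and on $\varepsilon$.
\smallskip

{\it A mean value.} Let $U_1$, $U_2$, $\Lambda'$ be as above. In adapted bases, take $w_i=0$ on
$U_1$, $w_i=1$ on the rest of $U_2$, and $w_i=2$ elsewhere. Take $\rho_j=2$ on $\Lambda'$ and
$\rho_j=0$ elsewhere. This is a weighting, so $\codim U_1+\codim U_2\ge\frac92\dim\Lambda'$. For
$\sigma=\frac89$ this gives $\Gamma\le n\sigma-2R$.

An integer translation of the box in (\ref{dec}) only shifts $\beta$, up to a phase. By Fourier
inversion for $\omega$, the sum $S$ is an integral, of bounded total mass, of
$\beta$-translates of the sum over a box of side $O(P)$. Hence
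\begin{equation}\label{mean}
\int\!\!\int|S|^{2+\sigma}d\alpha\,d\beta\ll P^{n+n\sigma-2R+\varepsilon}\ .
\end{equation}

We remove the variable $\beta$ by means of the function
$$\theta(\alpha):=P^{-n}\,\#\{h\in\Z^n\mid|h|\le P,\ \|M_\alpha h\|\le1/P\}\ .$$
Taking differences shows that at most $P^n\theta(\alpha)$ vectors $h$ in a cube of side $P$ can
have $M_\alpha h$ in a given cube of side $1/P$ modulo $\Z^n$. Similarly, for fixed $c>0$, the
box principle gives $\gg P^n\theta(\alpha)$ vectors with $|h|\le cP$ and
$\|M_\alpha h\|\le c/P$. Now
$$|S|^2=\sum_he\big(Q_\alpha(h)+\beta\cdot h\big)T_h\ ,\qquad
T_h:=\sum_x\omega\Big(\frac xP\Big)\omega\Big(\frac{x+h}P\Big)e(x\cdot M_\alpha h)\ .$$
One has $T_h=0$ unless $|h|\ll P$, and $T_h\ll P^n(1+P\|M_\alpha h\|)^{-n-1}$ by Poisson
summation. If $c$ is small and $P$ is large, then $|T_h|\gg P^n$ for $|h|\le cP$ and
$\|M_\alpha h\|\le c/P$. With Parseval's identity we obtain
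\begin{equation}\label{theta}
|S(\alpha,\beta)|^2\ll P^{2n}\theta(\alpha)\ ,\qquad
\int|S(\alpha,\beta)|^4d\beta=\sum_h|T_h|^2\gg P^{3n}\theta(\alpha)\ .
\end{equation}
It follows that
$$\int|S|^{2+\sigma}d\beta\gg P^{3n}\theta\,(P^{2n}\theta)^{\sigma/2-1}
=P^{n+n\sigma}\theta^{\sigma/2}\ ,$$
and (\ref{mean}) yields
\begin{equation}\label{key}
\int_{[0,1]^R}\theta(\alpha)^{4/9}d\alpha\ll P^{-2R+\varepsilon}\ .
\end{equation}

{\it Minor arcs.} Put $\delta:=1/(2R+5)$ and $\eta:=\delta/(2R)$. By (\ref{theta}) and
(\ref{key}), the integral of $|S(\alpha,0)|$ over $\{\theta\le P^{-\eta}\}$ is
$$\ll P^{n-2R-\eta/18+\varepsilon}=o(P^{n-2R})\ .$$

Suppose that $\theta(\alpha)>P^{-\eta}$, and let $\xi$ be an entry of $M_\alpha$. Fixing all
coordinates of $h$ but one and taking differences, we find $\gg P^{1-\eta}$ integers
$|t|\le2P$ with $\|t\xi\|\le2/P$. Write $\xi=a/q+z$ with $(a,q)=1$, $q\le8P$ and
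$|z|\le1/(8Pq)$. These $t$ satisfy $\|ta/q\|\le2/P+1/(4q)$. So they lie in $O(1)$ classes
modulo $q$, which forces $q\ll P^\eta$. For large $P$ the same inequality then gives $q\mid t$,
hence $|tz|\le2/P$ and $|z|\ll P^{\eta-2}$.

Since $\alpha\mapsto M_\alpha$ is injective, $\alpha$ is a fixed rational linear function of $R$
entries of $M_\alpha$. So for large $P$ it belongs to one of the major arcs
$$|\alpha-a/q|\le P^{\delta-2}\ ,\qquad q\le P^\delta,\quad a\in(\Z/q)^R,\quad(a,q)=1\ .$$

{\it Major arcs.} These arcs are disjoint, of total measure $O(P^{(2R+1)\delta-2R})$. Put
$$G(a/q):=q^{-n}\sum_{x\bmod q}e\big(Q_a(x)/q\big)\ ,\qquad
I(z):=\int\omega(x)e\big(Q_z(x)\big)dx\ .$$
Summing over residue classes modulo $q$, one gets on the major arcs
$$S(a/q+z,0)=P^nG(a/q)I(P^2z)+O(P^{n-1+2\delta})\ .$$
The total error is $o(P^{n-2R})$, since $(2R+3)\delta<1$. The measure $Q_*(\omega\,dx)$ has a
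smooth compactly supported density, which is positive at $0$. Hence $I$ is integrable and
$\int I>0$.

It remains to treat the singular series. One has $|G(a/q)|^2\le\nu(a/q)$, where $\nu(a/q)$ is
the proportion of the $h$ modulo $q$ with $M_ah\equiv0$. By the injectivity of $a\mapsto M_a$,
the greatest common divisor of $q$ and the entries of $M_a$ is bounded when $(a,q)=1$. Thus
$\nu(a/q)\ll1/q$.

Let $Y\le q<2Y$, and use (\ref{key}) with $2Y$ in place of $P$. For a small constant $c$, the
cubes $|\alpha-a/q|\le cY^{-2}$ are disjoint. On each of them $\theta(\alpha)\gg\nu(a/q)$, as
one sees by taking $h\in[0,q)^n$. Therefore
$$\sum_{Y\le q<2Y}\ \sum_{(a,q)=1}\nu(a/q)^{4/9}\ll Y^\varepsilon\ ,\qquad
\sum_{Y\le q<2Y}\ \sum_{(a,q)=1}|G(a/q)|\ll Y^{-1/18+\varepsilon}\ .$$
So $\mathfrak S:=\sum G(a/q)$ converges absolutely. It is the absolutely convergent product of
the densities
$$\lim_{k\to\infty}p^{k(R-n)}\,\#\{x\bmod p^k\mid Q(x)\equiv0\bmod p^k\}\ ,$$
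and each of them is positive, by Hensel's lemma at a regular $p$-adic zero. We conclude that
$$\int_{[0,1]^R}S(\alpha,0)\,d\alpha=\Big(\mathfrak S\int I+o(1)\Big)P^{n-2R}$$
with $\mathfrak S\int I>0$. For large $P$ there is thus an integer zero $x$ such that $x/P$ lies
in the support of $\omega$. \qed

\bigskip
\noindent{\bf References}
\medskip

{\small\parindent0pt\parskip2pt

[1] Alexeev, B., Cahill, J., Mixon, D. G.: {\it Full spark frames}, J. Fourier Anal. Appl. 18
(2012), 1167--1194.

[2] Birch, B. J.: {\it Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962),
245--263.

[3] Cahill, J., Mixon, D. G., Strawn, N.: {\it Connectivity and irreducibility of algebraic
varieties of finite unit norm tight frames}, SIAM J. Appl. Algebra Geom. 1 (2017), 38--72.

[4] Casazza, P. G., Lynch, R. G., Tremain, J. C., Woodland, L. M.: {\it Integer frames},
Houston J. Math. 42 (2016), 853--875.

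[5] Colliot-Th\'el\`ene, J.-L., Sansuc, J.-J., Swinnerton-Dyer, P.: {\it Intersections of two
quadrics and Ch\^atelet surfaces, I}, J. Reine Angew. Math. 373 (1987), 37--107.

[6] Davenport, H., Lewis, D. J.: {\it Homogeneous additive equations}, Proc. Roy. Soc. London
Ser. A 274 (1963), 443--460.

[7] Derksen, H.: {\it The $G$-stable rank for tensors and the cap set problem}, Algebra Number
Theory 16 (2022), 1071--1097.

[8] Dykema, K., Strawn, N.: {\it Manifold structure of spaces of spherical tight frames},
Int. J. Pure Appl. Math. 28 (2006), 217--256.

[9] Fukshansky, L., Needell, D., Park, J., Xin, Y.: {\it Lattices from tight frames and vertex
transitive graphs}, Electron. J. Combin. 26 (2019), arXiv:1902.02862.

[10] Guo, S., Oh, C., Zhang, R., Zorin-Kranich, P.: {\it Decoupling inequalities for quadratic
forms}, Duke Math. J. 172 (2023), 387--445.

[11] Heath-Brown, D. R.: {\it Zeros of systems of $\mathfrak p$-adic quadratic forms}, Compos.
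Math. 146 (2010), 271--287.

[12] Rydin Myerson, S. L.: {\it Quadratic forms and systems of forms in many variables},
Invent. Math. 213 (2018), 205--235.

}

\end{document}
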